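\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\past}{\mathcal{P}}

\begin{document}

\title[Strip approximation of entropy and pressure]{A short proof of the strip approximation theorem for entropy and pressure of $\zz^2$ Markov random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marcus and Pavlov proved that, under the disagreement percolation condition of van den Berg and Maes, adding one row to a strip of height $n$ changes its entropy by the entropy of the planar Markov random field, up to an error exponentially small in $n$. We give a short proof. Each entropy is written as a sum of single-site conditional entropies, and one estimate shows that each summand hardly depends on distant boundary conditions. The constants are uniform in the boundary rows and their period. The same comparison gives the corresponding theorem for pressure.
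\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The entropy of a stationary Markov chain has a closed form. That of a Markov random field (MRF) on $\zz^2$ usually does not, and a natural way to approximate it is to confine the field to a horizontal strip, where it becomes a one-dimensional process. Dividing the entropy of a strip by its height $n$ generally leaves a boundary error of order $1/n$. One may hope to cancel this error by subtracting the entropies of strips of consecutive heights.

Pavlov \cite{Pa} showed that for the hard square shift these differences converge exponentially fast. Marcus and Pavlov \cite[Theorem 3.22]{MP} extended this to MRFs whose single-site conditional distributions are within variational distance less than $p_c$ of one another, where $p_c$ is the critical probability for site percolation on $\zz^2$. They deduced a similar result for pressure \cite[Theorem 7.2]{MP}. We reprove both results in full, as Theorems~\ref{main} and~\ref{mainpressure}.

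The proof in \cite{MP} works with whole rows. It compares substrips in the $\bar d$ metric, establishes a Markov property for conditional entropies of rows, transfers that property to the plane by a $\bar d$ limit, and identifies the planar entropy with the entropy of one row given the preceding row. Periodic boundary rows are then handled by recoding.

None of these steps is needed if one reads the strip one site at a time, going up each column in turn. By the chain rule, the entropy of the strip is exactly the sum, over one period, of the entropies of single sites given their pasts. The entropy of the planar field is exactly one such term. Lemma~\ref{local} shows that each term is determined, up to an exponentially small error, by the boundary conditions near its site. Sites in the lower halves of two consecutive strips see the same bottom boundary, and sites in the upper halves see the same top boundary, so their terms nearly cancel. One site in each column is left over, and it is far from both boundaries. For pressure we simply add the expected energy to each term. There is no need to prove that the strips are mixing or to identify their Gibbs states as Markov chains.

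The ingredients have a history. Pairing rows from the bottom and from the top, with a middle row left over, comes from \cite{Pa, MP}. Lemma~\ref{mixing} is the disagreement percolation argument of van den Berg and Maes \cite{vdBM}, which we include in the form of an induction. Gamarnik and Katz \cite{GK} combined the lexicographic order with spatial mixing to study pressure and surface pressure; see also \cite{MP3}. The closest precedent for Lemma~\ref{local} is \cite[Section 3]{MP2}, where Marcus and Pavlov use spatial mixing and H\"older continuity to localize the entropy of a site given its past, for a single stationary MRF. Our contribution is to make such an estimate for two different non-stationary fields, and to observe that the strip theorems follow from it directly.

Apart from basic properties of entropy, the proof of Theorem~\ref{main} quotes only the exponential decay of subcritical percolation, which \cite{MP} also uses. Section~\ref{pressure} quotes in addition the variational principle and the Lanford--Ruelle theorem. Results of \cite{MP} are numbered as in its 2010 arXiv version.

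\section{Definitions and preliminaries}\label{defns}

Fix a finite alphabet $\A$. Intervals are intervals of integers, \emph{row} $j$ is $\zz\times\{j\}$, and $B_r(v)=v+[-r,r]^2$. For $S\subset\zz^2$, the set $\partial S$ consists of the sites outside $S$ with a nearest neighbor in $S$. We write $x_S$ for the restriction of a configuration $x$ to $S$, and $(\sigma_vx)_u=x_{u+v}$.

The \emph{variational distance} between probability vectors is $d(\alpha,\beta)=\frac12\sum_a|\alpha(a)-\beta(a)|$. The distance between two random variables means the distance between their laws; it is the least probability of disagreement under a coupling. It is convex: $d(\EE\alpha,\EE\beta)\le\EE\, d(\alpha,\beta)$ for a random pair $(\alpha,\beta)$.

Let $H$ denote Shannon entropy, with natural logarithms. The derivative of $\tau\mapsto-\tau\log\tau$ has norm $1$ in $L^2[0,1]$, so the Cauchy--Schwarz inequality gives, for probability vectors on $\A$,
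\begin{equation}\label{holder}
|H(\alpha)-H(\beta)|\le\sum_{a\in\A}|\alpha(a)-\beta(a)|^{1/2}\le|\A|\,d(\alpha,\beta)^{1/2}.
\end{equation}

The \emph{past} $\past_v$ of $v=(i,j)$ is the set of $(i',j')$ such that $i'<i$, or $i'=i$ and $j'<j$. For a random $x\in\A^{\zz^2}$, put
\[
h_x(v)=H(x_v\mid x_{\past_v}).
\]
This is the limit of $H(x_v\mid x_T)$ as finite sets $T$ increase to $\past_v$.

We need two standard consequences of the chain rule. First, if $x$ has a translation-invariant law $\mu$, then its entropy per site is
\begin{equation}\label{plane}
h(\mu)=h_x(v)\qquad\text{for every }v;
\end{equation}
see \cite[(15.18)]{Ge}. Second, suppose that $x$ is deterministic outside rows $[1,n]$ and that its law is invariant under $\sigma_{(p,0)}$. Let $\nu$ be its law on those rows, and let $C_n=[0,p-1]\times[1,n]$. The restrictions of $x$ to the \emph{blocks} $C_n+(kp,0)$, $k\in\zz$, form a stationary process, whose law is denoted by $\nu^{[p]}$. The entropy of this process is that of one block given all earlier blocks, so
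\begin{equation}\label{strip}
h(\nu^{[p]})=\sum_{v\in C_n}h_x(v).
\end{equation}

Finally, we recall the theorem of Menshikov and of Aizenman and Barsky.

\begin{theorem}[\cite{Me, AB}]\label{perc}
Let the sites of $\zz^2$ be open independently with probability $q<p_c$. There are $K,L>0$ such that, for every $s\ge0$, the probability that a path of open sites joins the origin to a site at $\ell^\infty$ distance $s$ is at most $Ke^{-Ls}$.
\end{theorem}

\section{Exponential convergence of strip entropies}\label{entropy}

A \emph{specification} $\Lambda$ assigns a probability measure $\Lambda_S^\delta$ on $\A^S$ to each finite $S\subset\zz^2$ and each $\delta\in\A^{\partial S}$. As in \cite{MP}, no consistency or positivity is required. Throughout this section $\Lambda$ is translation-invariant and
\[
q=q(\Lambda):=\max_{\delta,\delta'}d\big(\Lambda_{\{0\}}^\delta,\Lambda_{\{0\}}^{\delta'}\big)<p_c .
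\]
We take $K,L$ from Theorem~\ref{perc}. The next definition lets us treat the plane, the strips and their conditioned versions together.

\begin{definition}
A {\rm field} is a random $x\in\A^{\zz^2}$, together with a division of the sites into {\rm free} and {\rm pinned} ones, such that $x$ is almost surely constant at each pinned site and
\begin{equation}\label{markov}
\PP(x_S=\eta,\ x_T=\delta)=\Lambda_S^{\delta_{\partial S}}(\eta)\,\PP(x_T=\delta)
\end{equation}
for every finite set $S$ of free sites, every finite $T$ with $\partial S\subseteq T\subseteq\zz^2\setminus S$, and all $\eta\in\A^S$, $\delta\in\A^T$. Two fields {\rm match} on a set if each of its sites is either free in both or pinned to the same letter in both.
\end{definition}

A translate of a field is a field. Conditioning a field on a configuration of positive probability on a finite set also gives a field, in which that set is pinned.

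The MRFs \emph{associated to} $\Lambda$ are the laws of fields with no pinned sites, and $\Lambda$ is \emph{valid} if there is one. Given $t,b\in\A^\zz$ and $n\ge1$, an \emph{$n$-strip field} is a field which is free on rows $[1,n]$, pinned to $t$ on every higher row, and pinned to $b$ on every lower row. The laws of such fields on $\zz\times[1,n]$ are exactly the MRFs associated to the strip specification $\Lambda_{1,n,t,b}$ of \cite{MP}. Following that paper, we call $1,n,t,b$ \emph{compatible} with $\Lambda$ if, for some associated MRF and all large $k$, there is a configuration $\delta_k$ of positive measure on $\partial([-k,k]\times[1,n])$ with top row $t_{[-k,k]}$ and bottom row $b_{[-k,k]}$.

\begin{lemma}\label{mixing}
Let $r,s\ge0$. If two fields $x,y$ match on $B_{r+s}(v)$, then
\[
d\big(x_{B_r(v)},y_{B_r(v)}\big)\le(2r+1)^2Ke^{-Ls}.
\]
\end{lemma}

\begin{proof}
Put $U=B_r(v)$ and $B=B_{r+s}(v)$. By conditioning and convexity, we may assume that both fields are pinned on $\partial B$.

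Consider, more generally, any two fields $x,y$ which are pinned on $\partial B$ and have the same set $V$ of free sites in $B$. Let $D$ be the set of sites of $B\cup\partial B$ at which they are pinned to different letters. Declare the sites of $D$ open, the sites of $V$ open independently with probability $q$, and all other sites closed. Let $\pi(V,D)$ be the probability that an open path, possibly a single site, joins $U$ to $D$. We show by induction on $|V|$ that
\begin{equation}\label{claim}
d(x_U,y_U)\le\pi(V,D).
\end{equation}

Suppose that no site of $V$ is adjacent to $D$, as happens when $V$ is empty. Then $x$ and $y$ are pinned to the same configuration on $\partial V$, so $x_V$ and $y_V$ have the same law by \eqref{markov}. Hence the left side of \eqref{claim} is $0$ unless $U$ meets $D$, in which case the right side is $1$.

Otherwise choose $w\in V$ adjacent to $D$. The laws of $x_w$ and $y_w$ are averages of the measures $\Lambda_{\{w\}}^\delta$, so they can be coupled to disagree with probability $q'\le q$. Condition each field on its letter at $w$. By induction, the conditioned laws on $U$ are within $\pi_0=\pi(V\setminus\{w\},D)$ if the two letters agree, and within $\pi_1=\pi(V\setminus\{w\},D\cup\{w\})$ if they do not. Since $w$ is adjacent to $D$, the numbers $\pi_0\le\pi_1$ are the probabilities of the event defining $\pi(V,D)$ given that $w$ is closed and open, respectively. By convexity,
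\[
d(x_U,y_U)\le(1-q')\pi_0+q'\pi_1\le(1-q)\pi_0+q\pi_1=\pi(V,D).
\]
This proves \eqref{claim}.

If the fields match on $B$, then $D\subseteq\partial B$. An open path from $u\in U$ to $D$ therefore reaches $\ell^\infty$ distance $s$ from $u$ using only sites of $V$. Apply Theorem~\ref{perc} and sum over $u$.
\end{proof}

We pause to check that the measures in the main theorem are well defined.

\begin{proposition}\label{exist}
If $\Lambda$ is valid, it has a unique associated MRF $\mu$, and $\mu$ is translation-invariant. If $1,n,t,b$ is compatible with $\Lambda$, then an $n$-strip field exists. Its law is unique, and is invariant under $\sigma_{(p,0)}$ when $t$ and $b$ have period $p$.
\end{proposition}

\begin{proof}
Fields which match everywhere have the same law: let $s\to\infty$ in Lemma~\ref{mixing}. This gives uniqueness and, on comparing a field with its translate, invariance. For existence, take a weak limit point of the measures $\mu(\,\cdot\mid\delta_k)$. It has $b$ on row $0$ and $t$ on row $n+1$, and it inherits \eqref{markov} for finite $S\subset\zz\times[1,n]$. Overwrite the rows below $0$ by $b$ and those above $n+1$ by $t$. This preserves \eqref{markov}, since these rows do not meet $S\cup\partial S$.
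\end{proof}

We write $\mu_n$ for the law of the $n$-strip field on $\zz\times[1,n]$; it is the measure $\mu(\Lambda_{1,n,t,b})$ of \cite{MP}. Put $\epsilon_r=(2r+1)^2Ke^{-Lr}$.

\begin{lemma}\label{local}
If two fields $x,y$ match on $B_{2r}(v)$, then
\[
|h_x(v)-h_y(v)|\le|\A|\sqrt{2\epsilon_r}.
\]
\end{lemma}

\begin{proof}
Let $W=\past_v\cap B_r(v)$, and let $T$ be finite with $W\subseteq T\subset\past_v$. By Lemma~\ref{mixing}, we can couple $x_T$ and $y_T$ so that $\PP(x_W\ne y_W)\le\epsilon_r$. Let $\alpha$ be the conditional law of $x_v$ given $x_T$, and $\beta$ that of $y_v$ given $y_T$. The coupling makes $(\alpha,\beta)$ a random pair.

Whenever $x_W=y_W$, the two conditioned fields match on $B_r(v)$, so Lemma~\ref{mixing} gives $d(\alpha,\beta)\le Ke^{-Lr}\le\epsilon_r$. Thus $\EE\,d(\alpha,\beta)\le2\epsilon_r$. By \eqref{holder} and Jensen's inequality,
\[
|H(x_v\mid x_T)-H(y_v\mid y_T)|=|\EE H(\alpha)-\EE H(\beta)|\le|\A|\sqrt{2\epsilon_r}.
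\]
Now let $T$ increase to $\past_v$.
\end{proof}

\begin{theorem}\label{main}
Let $\Lambda$ be a valid translation-invariant specification with $q(\Lambda)<p_c$ and associated MRF $\mu$. Let $t,b$ have period $p$, and suppose that $1,n,t,b$ is compatible with $\Lambda$ for all $n>N$. There are $Q,R>0$, depending only on $q(\Lambda)$ and $|\A|$, such that for all $n>N$,
\[
\Big|\frac1p\Big(h\big(\mu_{n+1}^{[p]}\big)-h\big(\mu_n^{[p]}\big)\Big)-h(\mu)\Big|<Qe^{-Rn}.
\]
\end{theorem}

\begin{proof}
Let $x$ be an $n$-strip field, $y$ an $(n+1)$-strip field, and $z$ a field with law $\mu$. Let $y'=\sigma_{(0,1)}y$ be $y$ moved down one row, so that $h_{y'}(i,j)=h_y(i,j+1)$. Put $r=\lfloor n/4\rfloor$. The box $B_{2r}(i,j)$ lies
\begin{itemize}
\item[(a)] in the rows $\le n$, where $y$ and $x$ match, if $j\le2r$;
\item[(b)] in the rows $[1,n+1]$, where $y$ and $z$ match, if $j=2r+1$;
\item[(c)] in the rows $\ge1$, where $y'$ and $x$ match, if $j\ge2r+1$.
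\end{itemize}
By \eqref{plane}, for each $i$,
\begin{multline}\label{pairing}
\sum_{j=1}^{n+1}h_y(i,j)-\sum_{j=1}^nh_x(i,j)-h(\mu)\\
=\sum_{j=1}^{2r}(h_y-h_x)(i,j)+(h_y-h_z)(i,2r+1)+\sum_{j=2r+1}^n(h_{y'}-h_x)(i,j).
\end{multline}
Lemma~\ref{local} applies to each of the $n+1$ differences on the right. By \eqref{strip}, the average of the left side over $i\in[0,p-1]$ is the quantity to be estimated. Its absolute value is therefore at most $(n+1)|\A|\sqrt{2\epsilon_{\lfloor n/4\rfloor}}$, which is less than $Qe^{-Rn}$ for $R=L/9$ and a suitable $Q$.
\end{proof}

\section{Gibbs states and pressure}\label{pressure}

Let $X\subseteq\A^{\zz^2}$ be a nonempty nearest-neighbor shift of finite type (SFT), that is, the set of configurations obeying given rules on horizontal and vertical edges. A configuration is \emph{globally admissible} if it extends to a point of $X$. The SFT is \emph{strongly irreducible} if any two finite globally admissible configurations, farther apart than a fixed distance, extend to a common point of $X$.

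Let $\Phi$ be a translation-invariant \emph{nearest-neighbor interaction}: a real function of configurations on single sites and on edges. With $e_1,e_2$ the standard basis, put
\[
f_\Phi(x)=-\Phi(x_{\{0\}})-\Phi(x_{\{0,e_1\}})-\Phi(x_{\{0,e_2\}}).
\]
The \emph{pressure} $P(f_\Phi)$ is the maximum of $h(\nu)+\int f_\Phi\,d\nu$ over translation-invariant measures $\nu$ on $X$. The maximum is attained, and the maximizers are the \emph{equilibrium states}. Analogous definitions apply on $\zz$.

Given a finite set $S$ and a configuration on $\partial S$, the \emph{Gibbs distribution} on $S$ is carried by the fillings which obey the rules on all edges meeting $S$. It weights a filling in proportion to $e^{-\Phi_S}$, where $\Phi_S$ is the sum of $\Phi$ over the sites of $S$ and the edges meeting $S$. The translation-invariant specification $\Lambda_{\Phi,X}$ assigns the Gibbs distribution to each globally admissible boundary configuration. To any other boundary configuration it assigns one of these same distributions.

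\begin{theorem}[Lanford--Ruelle \cite{LR}; see {\cite[Theorem 4.2]{Ru}} and {\cite[Section 3]{Mey}}]\label{LRthm}
Let $\Phi$ be a translation-invariant nearest-neighbor interaction on a nonempty nearest-neighbor SFT over $\zz$ or $\zz^2$. Under any equilibrium state of $f_\Phi$, the conditional law on a finite set, given the configuration outside it, is almost surely the Gibbs distribution.
\end{theorem}

Now let $X$ be strongly irreducible, and let $t,b$ be globally admissible rows of period $p$. Let $X_n$ consist of the configurations which equal $t$ on every row above $n$, equal $b$ on every row below $1$, and obey the rules within rows $[0,n+1]$. By strong irreducibility and compactness, $X_n$ is nonempty for large $n$. The restriction of any $x\in X_n$ to rows $[0,n+1]$ is globally admissible, since we can attach half-planes from points of $X$ extending $t$ and $b$.

Cutting into blocks identifies $X_n$ with a nearest-neighbor SFT over $\zz$, whose letters are the block configurations occurring in $X_n$. When $c'$ may follow $c$, place $c$ on $C_n$, with $c'$ to its right, $t$ above and $b$ below. Let $\Psi_n(c,c')$ be the sum of $\Phi$ over the sites of $C_n$, the horizontal edges with left endpoint in $C_n$, and the vertical edges meeting $C_n$. The \emph{transfer matrix} has entry $e^{-\Psi_n(c,c')}$ at such pairs and $0$ elsewhere. Its spectral radius $\lambda_n$ is the number $\lambda_n^{[p]}$ of \cite{MP}. The entries of its $k$th power sum to the partition function for words of $k+1$ blocks, so the variational principle \cite[Chapter 9]{Wa} shows that $\log\lambda_n$ is the pressure of $-\Psi_n$ on $X_n$.

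\begin{theorem}\label{mainpressure}
Let $X,\Phi,t,b,p$ be as above, and suppose that $q(\Lambda_{\Phi,X})<p_c$. There are $Q,R>0$ such that for all sufficiently large $n$,
\[
\Big|\frac1p\big(\log\lambda_{n+1}-\log\lambda_n\big)-P(f_\Phi)\Big|<Qe^{-Rn}.
\]
\end{theorem}

\begin{proof}
Let $x,y,z$ be distributed according to equilibrium states of $-\Psi_n$ on $X_n$, of $-\Psi_{n+1}$ on $X_{n+1}$, and of $f_\Phi$ on $X$. By Theorem~\ref{LRthm}, $z$ is a field for $\Lambda_{\Phi,X}$ with no pinned sites. By the same theorem over $\zz$, the conditional law of $x$ on a finite union of blocks is the Gibbs distribution for $\Phi$. Further conditioning shows that this holds on every finite subset $S$ of the strip. Since $x_{\partial S}$ is globally admissible, $x$ is an $n$-strip field. Likewise $y$ is an $(n+1)$-strip field.

For any field $w$, put $g_w(v)=h_w(v)+\EE f_\Phi(\sigma_vw)$. Equations \eqref{plane} and \eqref{strip} give
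\[
P(f_\Phi)=g_z(v),\qquad\log\lambda_n=\kappa+\sum_{i=0}^{p-1}\sum_{j=0}^ng_x(i,j),
\]
and similarly for $\lambda_{n+1}$ and $y$. Here row $0$ contributes no entropy and is included to count the vertical edges below the strip. The constant $\kappa$, which is independent of $n$, is the sum of $\Phi$ over the $p$ sites and $p$ horizontal edges in one period of $b$.

If two fields match on $B_{2r}(v)$ with $r\ge1$, then by Lemmas~\ref{mixing} and~\ref{local} their values of $g$ at $v$ differ by at most
\[
\theta_r=|\A|\sqrt{2\epsilon_r}+2\|f_\Phi\|_\infty\,\epsilon_r.
\]
Take $r=\lfloor n/4\rfloor$. Identity \eqref{pairing} holds with $g$ in place of $h$, with $P(f_\Phi)$ in place of $h(\mu)$, and with $j=0$ added to its first three sums. The added term is covered by case (a). Averaging over $i\in[0,p-1]$ bounds the error by $(n+2)\theta_{\lfloor n/4\rfloor}$, which is exponentially small in $n$.
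\end{proof}

\end{document}
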